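# The Distance Problem for Metric Measure Spaces: Complete Solution, Geodesic Spaces and Hilbert Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which probability laws arise as the law of the distance between two independent points of a metric measure space. This solves a problem of Aldous, Blanc and Curien, whose answer was known for purely atomic and for atomless laws. We also characterize the distance laws of compact spaces and of geodesic spaces. The problem was first raised for Hilbert space. There we prove that every law with a density and with $0$ in its support occurs, and that this fails for some atomless law. The constructions first rank the pairs of points and then assign distances through the quantile function. As an application, the barycenter bound derived from the second lower bound of the Gromov–Wasserstein distance is shown to be attained.

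## 1 Introduction

The histogram of pairwise distances within an object is cheap to compute and does not depend on how the object is placed in space. This makes it a useful descriptor of shapes and protein structures (Mémoli 2011; Weitkamp et al. 2024). Recent statistical methods go further and average such histograms over groups of objects (Steinkamp et al. 2026). It is then unclear whether the result is still the histogram of any object. One might expect the triangle inequality to exclude many candidates. We show that the only obstruction lies in the behaviour of the law near the origin.

### 1.1 How to State the Problem

A *metric measure space* (mm-space) is a complete separable metric space $(\mathcal X,d)$ with a Borel probability measure $\mu$ of full support. Its *distance law* is the law of $d(X,X')$ for independent $X,X'\sim\mu$. A law $\theta$ on $[0,\infty)$ is *feasible* if it is the distance law of an mm-space. Aldous, Blanc and Curien (2025) ask for a description of all feasible laws. This is the *distance problem*.

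Write $F$ for the distribution function of $\theta$ and $q=\theta(\{0\})$. Let $Q(t)=\inf\{x\ge0:F(x)\ge t\}$ be the quantile function, so that $Q(0)=0$. Two conditions will appear.

**Condition 1.1.** $\theta((0,\varepsilon))>0$ for every $\varepsilon>0$. Equivalently, $q<1$ and $Q(t)\to0$ as $t\downarrow q$.

**Condition 1.2.** $F$ has a finite, strictly positive derivative at each point of some positive sequence $x_j\downarrow0$.

Condition 1.2 implies Condition 1.1. It holds whenever $0$ belongs to the support of the absolutely continuous part of $\theta$, because $F'$ equals the density of that part almost everywhere.

### 1.2 The Proposed Approach

Steinkamp et al. (2026) represent an mm-space by the quantile function of its distance law and combine different spaces rank by rank. We run this reduction backwards. We first construct a *rank kernel* $w$ on $(0,1)^2$ whose law is $q\delta_0+\mathrm{Leb}|_{(q,1)}$, and then put
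$$d(x,y)=Q(w(x,y)).$$
The law of $d$ is then $\theta$, whatever atoms or gaps $\theta$ has. Only the geometry remains to be checked.

The kernel $\max(x,y)^2$ is uniformly distributed, but in general it gives a non-separable space. We repair it by cutting $(0,1)$ into nested intervals and giving low ranks to pairs in a common interval. All rank functions in the construction increase in the same direction, so one cut controls all of them at once. Under Condition 1.2 a bounded number of cuts per interval suffices, and this is what allows an embedding in Hilbert space.

For geodesic spaces we use a finite version of the same idea. We repeatedly sort the distances of a finite space and replace each by the quantile of the same rank.

### 1.3 Main Results: Feasible Laws

Theorems 2.1 and 2.2 give the following classification.

| Class of mm-spaces | $\theta$ is a distance law if and only if |
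|---|---|
| all | Condition 1.1 holds, or $\theta$ is purely atomic and $q>0$ |
| compact | Condition 1.1 holds and $\operatorname{supp}\theta$ is bounded, or $\operatorname{supp}\theta$ is finite and contains $0$ |
| geodesic | $\operatorname{supp}\theta$ is an interval containing $0$ |
| compact geodesic | $\operatorname{supp}\theta=[0,D]$ for some $0\le D<\infty$ |

Theorem 2.3 shows that Condition 1.2 suffices in Hilbert space. Theorem 2.4 shows that Condition 1.1 does not, even for atomless laws.

### 1.4 Applications

One rank kernel can serve several quantile functions simultaneously. We use this in Theorem 3.1 to show that, for spaces without atoms, the barycenter surrogate of Steinkamp et al. (2026) is the distance law of an actual mm-space. Moreover, no bound that uses only distance laws can improve on their lower bound.

### 1.5 Related Work

Aldous, Blanc and Curien (2025) realized every finitely supported law with $0$ in its support on a compact space. They showed that $0\in\operatorname{supp}\theta$ is necessary but not sufficient in general, and conjectured that it suffices for laws with a density. Gross (2025) realized every purely atomic law with $0$ in its support, as well as densities on $[0,1]$ bounded above and away from zero. He also recorded the non-separable maximum construction mentioned above.

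The strongest earlier result is due to Thäle and Tuchel (2026). They proved the conjecture and, more generally, realized every atomless law with $0$ in its support, on a compact space if the support is bounded. Their spaces are bi-Lipschitz equivalent to ultrametric spaces, and hence totally disconnected. A bi-Lipschitz embedding in Hilbert space does not preserve the distance law. As they report, the problem originates in a 2022 MathOverflow question of Aldous about Hilbert space.

Appendix A shares three devices with their proof: nested partitions, distances that depend on only one of the two points, and internal distances charged to smaller scales. Lemma A.2 is a version of their lemma for choosing weights. The new ingredients are the common monotone rank structure, the negative type estimate it permits, the construction of geodesic spaces, and the obstruction in Hilbert space. To our knowledge, no earlier result covers general mixed laws, general densities in Hilbert space, or the geodesic classification.

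The converse question, whether a distance law determines the space, is studied by Mémoli and Needham (2022).

### 1.6 Organization

Section 2 states the realization theorems and Section 3 applies them to barycenters. Appendix A constructs the rank kernel. Appendix B derives all results except the geodesic one, which is proved in Appendix C.

## 2 Theory: Main Results

### 2.1 General and Compact Spaces

**Theorem 2.1.** Let $\theta$ be a probability law on $[0,\infty)$.

(a) $\theta$ is feasible if and only if it satisfies Condition 1.1, or is purely atomic with $\theta(\{0\})>0$.

(b) $\theta$ is the distance law of a compact mm-space if and only if it satisfies Condition 1.1 and has bounded support, or has finite support containing $0$.

The proof is given in Section B.1.

### 2.2 Geodesic Spaces

**Theorem 2.2.** The following are equivalent.

(a) $\operatorname{supp}\theta$ is an interval containing $0$.

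(b) $\theta$ is the distance law of a connected mm-space.

(c) $\theta$ is the distance law of a geodesic mm-space.

If the interval is bounded, the space in (c) can be chosen compact.

For a proof, see Appendix C. Full support is essential here, since without it one could simply embed any realization in a Banach space.

### 2.3 Hilbert Space

**Theorem 2.3.** Under Condition 1.2 there are independent, identically distributed random vectors $X,X'$ in $\ell^2$ with $\|X-X'\|\sim\theta$. If $\theta$ has bounded support, the law of $X$ can be chosen with compact support.

In particular, a law with a density is a distance law in $\ell^2$ if and only if its support contains $0$.

**Theorem 2.4.** There is an atomless law $\theta$ on $[0,2]$ with $0\in\operatorname{supp}\theta$ that is not the law of $\|X-X'\|$ for any independent, identically distributed $X,X'$ in $\ell^2$.

The proofs are in Sections B.2 and B.3.

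**Remark 2.5 (Scope).** The conjecture of Aldous, Blanc and Curien thus holds in Hilbert space, whereas its extension to atomless laws does not. We do not characterize all singular laws that occur in Hilbert space.

## 3 Application to Gromov–Wasserstein Barycenters

For compact mm-spaces $(\mathcal X,d_{\mathcal X},\mu)$ and $(\mathcal Y,d_{\mathcal Y},\nu)$ and $p\ge1$, let
$$\mathcal{GW}_p^p(\mathcal X,\mathcal Y)=\inf_\pi\iint|d_{\mathcal X}(x,x')-d_{\mathcal Y}(y,y')|^p\,d\pi(x,y)\,d\pi(x',y'),$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. The second lower bound (Mémoli 2011; Chowdhury and Mémoli 2019) states that
$$\mathcal{GW}_p\ge\mathcal{SLB}_p:=\|Q_{\mathcal X}-Q_{\mathcal Y}\|_{L^p(0,1)},$$
where $Q_{\mathcal X},Q_{\mathcal Y}$ are the quantile functions of the distance laws.

Let $\Lambda_p(y_1,\dots,y_m)$ minimize $y\mapsto\sum_i|y_i-y|^p$; for $p=1$ take the midpoint of the set of minimizers. For spaces $\mathcal X_i$ with quantile functions $Q_i$, Steinkamp et al. (2026, Proposition 2.1) show that
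$$T^p:=\frac1m\sum_{i=1}^m\|Q_i-\Lambda_p(Q_1,\dots,Q_m)\|_{L^p(0,1)}^p\ \le\ T^p_{GW}:=\inf_{\mathcal Y}\frac1m\sum_{i=1}^m\mathcal{GW}_p^p(\mathcal X_i,\mathcal Y).\tag{3.1}$$

**Theorem 3.1.** Let $\theta_1,\dots,\theta_m$ be distance laws of compact mm-spaces without atoms. There are compact mm-spaces $\mathcal X_1,\dots,\mathcal X_m$ with these distance laws such that, for every $p\ge1$:

(a) $\mathcal{GW}_p(\mathcal X_i,\mathcal X_j)=\mathcal{SLB}_p(\mathcal X_i,\mathcal X_j)$ for all $i,j$;

(b) $T^p_{GW}=T^p$, and the infimum is attained by a compact mm-space whose distance law has quantile function $\Lambda_p(Q_1,\dots,Q_m)$.

The proof is given in Section B.4.

**Remark 3.2 (Convexity).** By Theorem 2.1, the quantile functions of compact mm-spaces without atoms form a convex set. Atoms destroy convexity. The quantile functions $\mathbf 1_{(1/2,1)}(t)$ and $(4t-3)_+$ are both feasible, but their mean is not.

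# Appendix

## Notation

We write $|C|$ for the length of an interval, $x\vee y=\max(x,y)$, and $\operatorname{osc}_A\varphi=\sup_A\varphi-\inf_A\varphi$. Disjoint open intervals *tile* an interval if they cover it up to countably many points. For a finitely supported function $f$ we put $f(A)=\sum_{x\in A}f(x)$.

Let $d$ be a measurable pseudometric on a probability space. Suppose that for each $\varepsilon>0$ the space is covered by countably many sets of diameter at most $\varepsilon$. Identify points at distance zero, complete, and restrict to the support of the image measure. This gives the mm-space *generated* by $d$. Its distance law is the law of $d$, and it is compact if the covers can be chosen finite.

## A Construction of the Rank Kernel

Let $Q$ be the quantile function of a law satisfying Condition 1.1. A *schedule* consists of sequences
$$1=t_0>t_1>\cdots\downarrow q,\qquad s_1>s_2>\cdots>0,\qquad v_1,v_2,\ldots>0$$
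such that, for all $l\ge1$,
$$t_{l+1}+s_l<t_l,\qquad \operatorname{osc}_{(t_{l+1},\,t_{l+1}+s_l)}Q\le v_{l+1}/2.\tag{A.1}$$
In particular $s_l\to0$. Put $B_l=\lceil 2v_l/v_{l+1}\rceil+\lceil2s_l/s_{l+1}\rceil$.

We construct numbers $1=a_0>a_1>\cdots\downarrow\sqrt q$ and tilings $\mathcal D_l$ of $(a_l,1)$. The members of $\mathcal D_l$ are the *cells* of generation $l$. Each of them is cut into at least two *children*, which belong to $\mathcal D_{l+1}$. The remaining cells of $\mathcal D_{l+1}$ tile $(a_{l+1},a_l)$, and their parent is the *root* $I=(0,1)$. The parent of a cell $C$ is denoted by $C^+$. Let $\Omega$ be $(0,1)$ with the endpoints of all cells removed, equipped with Lebesgue measure.

Each cell $P$, and the root, will carry a nondecreasing function $r_P:P\cap\Omega\to[0,1)$. We set $w(x,x)=0$ and
$$w(x,y)=r_P(x\vee y)\qquad(x\ne y),$$
where $P$ is the smallest cell containing $x$ and $y$, or the root if there is no such cell.

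**Proposition A.1.** For every schedule these objects can be chosen with the following properties.

(a) The law of $w$ on $\Omega^2$ is $q\delta_0+\mathrm{Leb}|_{(q,1)}$.

(b) On each $C\in\mathcal D_l$ we have $t_{l+1}\le r_C\le t_{l+1}+s_l<t_l\le r_{C^+}$. Moreover, $r_I\le t_l$ on $(0,a_l)$ and $r_I=0$ on $(0,\sqrt q\,]$.

(c) For each $P\in\mathcal D_l$,
$$\sum_{C\supseteq P}\operatorname{osc}_P(Q\circ r_{C^+})\le v_l,$$
where the sum runs over the cells containing $P$, including $P$ itself.

(d) Each cell of $\mathcal D_l$ has length at most $\sqrt{s_l}$ and at most $B_l$ children. If $Q$ is bounded, then $\mathcal D_l$ is finite.

The children of the root are supplied by the following lemma.

**Lemma A.2.** Let $0<a\le1$ and $v,s>0$, and let $J\subset(q,1)$ be an open interval with $|J|<a^2$. There are a finite or infinite sequence $0<\alpha_0<\alpha_1<\cdots$ with supremum $a$ and a tiling of $J$ by consecutive intervals $J_1,J_2,\dots$ such that
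$$|J_i|=2\alpha_{i-1}(\alpha_i-\alpha_{i-1}),\qquad \operatorname{osc}_{J_i}Q\le v,\qquad\sum_i(\alpha_i-\alpha_{i-1})^2\le s.$$
The sequence is finite if $Q$ is bounded on $J$.

*Proof.* Fix $\varepsilon\in(0,s]$ and $b>0$ with $b^2=a^2-|J|-\varepsilon$. The level sets of $\lfloor Q/v\rfloor$ in $J$ are intervals. Subdividing them gives a tiling $(J_i)$ with $\operatorname{osc}_{J_i}Q\le v$ and $|J_i|\le4b^2\varepsilon$, which is finite if $Q$ is bounded on $J$.

For $\alpha_0\ge b$ define $\alpha_i=\alpha_{i-1}+|J_i|/(2\alpha_{i-1})$. The supremum $\alpha_\infty$ is continuous in $\alpha_0$, being a uniform limit of continuous functions. It satisfies
$$\alpha_\infty^2=\alpha_0^2+|J|+\sum_i(\alpha_i-\alpha_{i-1})^2,\qquad\sum_i(\alpha_i-\alpha_{i-1})^2\le\sum_i\frac{|J_i|^2}{4b^2}\le\varepsilon.\tag{A.2}$$
Hence $\alpha_\infty\le a$ for $\alpha_0=b$, and $\alpha_\infty\ge a$ for $\alpha_0^2=a^2-|J|$. The intermediate value theorem gives the claim. ∎

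*Proof of Proposition A.1.* Put $S_l=\sum_{C\in\mathcal D_l}|C|^2$, starting from $\mathcal D_0=\emptyset$. By induction on $l\ge1$ we establish (c) together with
$$S_l\le s_l,\qquad a_l^2+S_l=t_l.\tag{A.3}$$
The identity also holds for $l=0$. Step $l$ has two parts.

**Cutting the old cells** (void for $l=1$). Let $P\in\mathcal D_{l-1}$. The function $\Psi=\sum_{C\supseteq P}Q\circ r_{C^+}$ is nondecreasing on $P$. Oscillations of nondecreasing functions add, so $\operatorname{osc}_P\Psi\le v_{l-1}$.

Cut $P$ into at most $\lceil2v_{l-1}/v_l\rceil$ open intervals on which $\Psi$ oscillates by at most $v_l/2$. Add the cuts that divide $P$ into $\lceil2s_{l-1}/s_l\rceil$ equal parts. The resulting intervals are the children of $P$, and there are at most $B_{l-1}$ of them. Let $S'$ be the sum of the squared lengths of the children of all $P\in\mathcal D_{l-1}$. Then $S'\le s_l/2$.

Put $\sigma=S_{l-1}-S'$, so that $\sigma\le s_{l-1}$ for $l\ge2$ and $\sigma=0$ for $l=1$. To each child $C$ of $P$, except the leftmost, assign an interval $J_C$ of length $2(\inf C-\inf P)|C|$. These lengths, summed over all $P$, give $\sigma$. Lay the intervals out consecutively, in the left-to-right order of the cells, so that they tile $(t_l,t_l+\sigma)$.

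Let $r_P=t_l$ on the leftmost child. On every other child $C$, let $r_P$ be the increasing affine bijection onto $J_C$. By (A.1), $Q\circ r_P$ oscillates by at most $v_l/2$ on each child. Together with the bound for $\Psi$, this proves (c) for the children.

**Creating new cells.** The interval $J=(t_l+\sigma,t_{l-1})$ is nonempty, and
$$a_{l-1}^2-|J|=t_l-S'>0.$$
Apply Lemma A.2 with $a=a_{l-1}$, $v=v_l$ and $s=s_l/2$, and put $a_l=\alpha_0$. The new cells are the intervals $C=(\alpha_{i-1},\alpha_i)$. On such a cell let $r_I$ be the increasing affine bijection onto $J_C:=J_i$. Then (c) holds for the new cells, and (A.3) follows from (A.2). Infinitely many new cells can occur only for $l=1$ and unbounded $Q$.

This completes the induction. By (A.3), $a_l\downarrow\sqrt q$, and we set $r_I=0$ on $(0,\sqrt q\,]$. Properties (b) and (d) hold by construction.

For (a), give the pairs $x<y$ the measure $2\,dx\,dy$. Each cell $C$ that received an interval $J_C$ defines a block
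$$\{(x,y):y\in C,\ x\in C^+,\ x<\inf C\}$$
of measure $|J_C|$. On this block $w=r_{C^+}(y)$, so $w$ maps its measure to Lebesgue measure on $J_C$. The intervals assigned in step $l$ tile $(t_l,t_{l-1})$. Up to a null set, the blocks partition the pairs with $y>\sqrt q$. The remaining pairs have measure $q$ and satisfy $w=0$. ∎

By (b), $w(x,y)\le r_P(x\vee y)$ whenever $x,y\in P$. In particular,
$$w(x,y)\le t_l\quad\text{if $x,y$ both lie in $(0,a_l)$ or in one cell of $\mathcal D_l$}.\tag{A.4}$$

## B Deferred Proofs of the Main Results

### B.1 Proof of Theorem 2.1

**Lemma B.1.** In the setting of Proposition A.1, let $R:[0,1)\to[0,\infty)$ satisfy $R(0)=0$ and
$$0\le R(t)-R(s)\le Q(t)-Q(s)\quad(s<t),\qquad R(t_{l+1})\ge v_l\quad(l\ge1).$$
Then $R\circ w$ is a pseudometric. It generates an mm-space, which is compact if $Q$ is bounded.

*Proof.* Let $x<y<z$, and let $P$ be the smallest cell containing all three points, or the root if there is none. Then $w(x,z)=r_P(z)$ is the largest of the three values of $w$.

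If $y$ and $z$ do not lie in a common child of $P$, then $w(y,z)=w(x,z)$, and the triangle inequalities hold.

Otherwise they lie in a child $C$ of $P$ that does not contain $x$, so $w(x,y)=r_P(y)$. Let $P'\in\mathcal D_l$ be the smallest cell containing $y$ and $z$. Then $C\supseteq P'$, and parts (b) and (c) of Proposition A.1 give
$$R(w(x,z))-R(w(x,y))\le\operatorname{osc}_{P'}(Q\circ r_{C^+})\le v_l\le R(t_{l+1})\le R(w(y,z)).$$
This proves the triangle inequality. The remaining claims follow from (A.4) and Proposition A.1(d), since $R(t_l)\le Q(t_l)\to0$. ∎

**Sufficiency.** Assume Condition 1.1. Choose any strictly decreasing sequence $t_l\downarrow q$ with $t_0=1$, and put $v_l=Q(t_{l+1})>0$. Since $Q$ has right limits, (A.1) holds for all sufficiently small $s_l$. Lemma B.1 with $R=Q$ gives an mm-space, whose distance law is $\theta$ by Proposition A.1(a). It is compact if $\operatorname{supp}\theta$ is bounded.

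The remaining cases are known. A purely atomic law with $0$ in its support is feasible (Gross 2025, Theorem 1.1). A law whose support is finite and contains $0$ is realized on a compact space (Aldous, Blanc and Curien 2025, Theorem 1.4).

**Necessity.** Since $\mu$ has full support and $d$ is continuous,
$$\operatorname{supp}\theta=\overline{\{d(x,y):x,y\in\mathcal X\}}.\tag{B.1}$$
If Condition 1.1 fails, distinct points are therefore at least some fixed $\varepsilon>0$ apart. By separability $\mathcal X$ is countable. Hence $\theta$ is purely atomic and $q=\sum_x\mu(\{x\})^2>0$. If $\mathcal X$ is also compact, it is finite. Finally, every compact space has bounded distances. ∎

### B.2 Proof of Theorem 2.3

A symmetric kernel $K$ with zero diagonal has *negative type* if $\sum_{x,y}f(x)f(y)K(x,y)\le0$ for every finitely supported $f$ with total sum zero. By Schoenberg (1938), this holds if and only if $K(x,y)=\|\Phi(x)-\Phi(y)\|^2$ for some map $\Phi$ into a Hilbert space.

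**Lemma B.2.** In the setting of Proposition A.1, put $g_l=Q(t_l)-Q(t_{l+1}+s_l)$. If all $g_l$ are positive and
$$\sum_{l\ge1}\frac{B_lv_l}{g_{l+1}}\le1,\tag{B.2}$$
then $K=Q\circ w$ has negative type.

*Proof.* Note that $\sum_lg_l<\infty$, so (B.2) forces $v_l\to0$. Write $\psi_P=Q\circ r_P$. Telescoping along the cells that contain $x$ and $y$ gives
$$K(x,y)=\psi_I(x\vee y)-\sum_{C\ni x,y}(\psi_{C^+}-\psi_C)(x\vee y).\tag{B.3}$$
All summands are nonnegative. The formula also holds for $x=y$, by Proposition A.1(b) and $Q(t_l)\to0$.

Fix a finitely supported $f$ with $f(\Omega)=0$. If $\varphi$ is nondecreasing with values in $[m,M]$ on a set $A$, then
$$\sum_{x,y\in A}f(x)f(y)\varphi(x\vee y)=Mf(A)^2-\int_m^Mf(A\cap\{\varphi\le u\})^2\,du.\tag{B.4}$$
Taking $A=\operatorname{supp}f$ shows that the quadratic form of $\psi_I(x\vee y)$ is at most zero.

For $C\in\mathcal D_l$, let $m_C$ and $M_C$ be the infimum and supremum of $\psi_{C^+}$ on $C$, and put $E_{C,u}=C\cap\{\psi_{C^+}\le u\}$. We have $M_C\ge Q(t_l)$ and $\psi_C\le Q(t_{l+1}+s_l)$. Applying (B.4) to both functions in each summand of (B.3) yields
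$$-\sum_{x,y}f(x)f(y)K(x,y)\ \ge\ \sum_{l\ge1}g_l\sum_{C\in\mathcal D_l}f(C)^2-\sum_C\int_{m_C}^{M_C}f(E_{C,u})^2\,du.\tag{B.5}$$
The first sum on the right is finite. It remains to show that it dominates the second.

Fix $C\in\mathcal D_l$ and $u\in(m_C,M_C)$, where $u$ is not a value of $\psi_{C^+}$ on $C\cap\operatorname{supp}f$. The set $E=E_{C,u}$ is a proper initial segment of $C$. For $k>l$, let $\mathcal E_k$ consist of the cells of $\mathcal D_k$ that are contained in $E$ while their parent is not. At most one cell of $\mathcal D_{k-1}$ meets $E$ without being contained in it, so $\#\mathcal E_k\le B_{k-1}$.

The cells of all the families $\mathcal E_k$ are pairwise disjoint. They cover $E\cap\operatorname{supp}f$, because the oscillation of $\psi_{C^+}$ on its subcells of generation $k$ is at most $v_k\to0$. The Cauchy–Schwarz inequality and (B.2) therefore give
$$f(E)^2\le\Big(\sum_{k>l}\frac{B_{k-1}v_{k-1}}{g_k}\Big)\sum_{k>l}\frac{g_k}{v_{k-1}}\sum_{C'\in\mathcal E_k}f(C')^2\le\sum_{k>l}\frac{g_k}{v_{k-1}}\sum_{C'\in\mathcal E_k}f(C')^2.$$

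A cell $C'\in\mathcal D_k$ with parent $P$ belongs to $\mathcal E_k$ only if $P\subseteq C$ and $\inf_P\psi_{C^+}\le u\le\sup_P\psi_{C^+}$. After integrating in $u$ and summing over $C$, the coefficient of $f(C')^2$ is thus at most
$$\frac{g_k}{v_{k-1}}\sum_{C\supseteq P}\operatorname{osc}_P\psi_{C^+}\le g_k,$$
by Proposition A.1(c). Hence the right side of (B.5) is nonnegative. ∎

*Proof of Theorem 2.3.* Let $\theta_2$ be the image of $\theta$ under $x\mapsto x^2$. It also satisfies Condition 1.2. In this proof $F$, $Q$ and $x_j$ refer to $\theta_2$.

For each $j$, differentiability gives
$$\theta_2\big((x_j+\varepsilon,x_j+2\varepsilon]\big)\ge\varepsilon^2\quad\text{for all sufficiently small }\varepsilon>0.$$
Put $\varepsilon_l=4^{-(l+n)}$. We can choose $n\ge5$ and a nondecreasing sequence $j(l)\to\infty$ such that
$$A_l=(x_{j(l)}+\varepsilon_l,\ x_{j(l)}+2\varepsilon_l]$$
has mass at least $\varepsilon_l^2$ for every $l\ge1$. Note that $\inf A_l-\sup A_{l+1}\ge\varepsilon_l/2$.

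Divide $A_l$ into $1/\varepsilon_l$ intervals of length $\varepsilon_l^2$. One of them, say $(y_l,y_l+\varepsilon_l^2]$, has mass at least $\varepsilon_l^3$. It therefore contains the values of $Q$ on $(F(y_l),F(y_l)+\varepsilon_l^3]$. Define
$$t_l=F(y_l)+\varepsilon_l^3/2,\qquad s_l=\varepsilon_{l+1}^3/2,\qquad v_l=2\varepsilon_l^2.$$
Then (A.1) holds, and $t_l\downarrow q$ because $0<Q(t_l)\to0$. Moreover, $B_l=32+128=160$ and $g_l\ge\varepsilon_l/2$. Consequently,
$$\sum_{l\ge1}\frac{B_lv_l}{g_{l+1}}\le2560\sum_{l\ge1}\varepsilon_l=\frac{2560}{3\cdot4^n}<1.$$

By Lemma B.2, $\sqrt{Q\circ w}$ is a pseudometric induced by a map into a Hilbert space. Its law is $\theta$. By (A.4) it generates an mm-space, which is compact if $Q$ is bounded. Being separable, this space embeds isometrically in $\ell^2$. ∎

### B.3 Proof of Theorem 2.4

We use the following theorem of Dovbysh and Sudakov (1982); see also Panchenko (2010). Let $(G_{ij})_{i,j\ge1}$ be a random symmetric positive semidefinite array whose law is invariant under simultaneous finite permutations of rows and columns. Then it has the law of $(\langle h_i,h_j\rangle+c_i\mathbf 1_{i=j})$, where the pairs $(h_i,c_i)$ are i.i.d. given a random probability measure $\zeta$ on $\ell^2\times[0,\infty)$, with conditional law $\zeta$.

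**Lemma B.3.** Let $Z\subset[0,1/4]$ be finite and let $M\ge1$. There is $\varepsilon>0$ such that no probability measures $\alpha,\beta$ on $\ell^2$ have both of the following properties.

(a) All distances within $\operatorname{supp}\alpha$, and within $\operatorname{supp}\beta$, lie within $\varepsilon$ of $Z$.

(b) For independent $X\sim\alpha$ and $Y\sim\beta$, the law of $\|X-Y\|$ is at most $M\cdot\mathrm{Leb}|_{[1,2]}$.

*Proof.* Suppose that $\alpha_n,\beta_n$ have these properties with $\varepsilon=1/n$. After a translation, their supports lie in the ball of radius $3$ about the origin. Consider the Gram array of an i.i.d. sequence drawn from $(\alpha_n+\beta_n)/2$. Along a subsequence these bounded arrays converge in law to an array $G$ to which the theorem applies.

Put $D_{ij}=(G_{ii}+G_{jj}-2G_{ij})^{1/2}$. Three properties pass to the limit:

1. The law of $D_{12}$ gives mass $1/2$ to $Z$, and the rest is absolutely continuous on $[1,2]$.
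2. Almost surely $\min(D_{12},D_{13},D_{23})\le1/4$, because two of any three points are drawn from the same measure.
3. The variables $D_{12},D_{34},\dots$ are i.i.d.

In the representation, $D_{ij}=\delta(z_i,z_j)$ for $i\ne j$, where $z=(h,c)$ and
$$\delta(z,z')=(\|h-h'\|^2+c+c')^{1/2}.$$
The function $\delta$ is continuous. Hence, for almost every $\zeta$, it takes values in $Z\cup[1,2]$ on $(\operatorname{supp}\zeta)^2$, and the inequality in property 2 holds for all triples in $\operatorname{supp}\zeta$. Taking three equal points shows that $\delta(z,z)\in Z$ on $\operatorname{supp}\zeta$.

The points of $Z$ are isolated in $Z\cup[1,2]$. So if $z'\in\operatorname{supp}\zeta$ is close enough to $z\in\operatorname{supp}\zeta$, then
$$\delta(z,z')=\delta(z,z)=\delta(z',z').$$
This forces $c=c'$ and $h=h'$. Thus $\operatorname{supp}\zeta$ is discrete, hence countable, and the conditional law of $D_{12}$ given $\zeta$ is purely atomic.

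By property 3 and the law of large numbers, this conditional law equals the unconditional law almost surely. That contradicts property 1. ∎

*Proof of Theorem 2.4.* Put $\delta_0=1/2$. Recursively for $k\ge1$, let
$$Z_k=\Big\{\sum_{1\le j<k}b_j\delta_j:\ b_j\in\{0,1\}\Big\},$$
let $\varepsilon_k$ be given by Lemma B.3 for $Z_k$ and $M=k$, and set $\delta_k=\min(\varepsilon_k/2,\delta_{k-1}/3)$.

Let $\rho$ be the law of $\sum_{j\ge1}b_j\delta_j$ for independent fair bits $b_j$. It is atomless. Its support contains $0$, lies in $[0,1/4]$, and lies within $\varepsilon_k$ of $Z_k$ for every $k$. Put
$$\theta=\tfrac12\rho+\tfrac12\mathrm{Leb}|_{[1,2]}.$$

Suppose that $\theta$ is the distance law of a measure $\mu$ on $\ell^2$. By (B.1), all distances in $\operatorname{supp}\mu$ lie in $\operatorname{supp}\rho\cup[1,2]$. Hence $\|x-y\|\le1/4$ is an equivalence relation on $\operatorname{supp}\mu$. Its classes are relatively open and closed, so they have positive measure. Since $\theta([1,2])>0$, there are two different classes $A$ and $A'$.

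The measures $\mu(\cdot\mid A)$ and $\mu(\cdot\mid A')$ satisfy (a) of Lemma B.3 for $Z_k$ and $\varepsilon_k$, for every $k$. They satisfy (b) with $M=k$ once $k\ge1/(\mu(A)\mu(A'))$. This contradicts the choice of $\varepsilon_k$. ∎

### B.4 Proof of Theorem 3.1

The functions $Q_i$ are bounded, are positive on $(0,1)$, and tend to $0$ at $0$. Apply Proposition A.1 to $Q=\sum_iQ_i$, with any strictly decreasing $t_l\downarrow0$, with $v_l=\min_iQ_i(t_{l+1})$, and with sufficiently small $s_l$.

Each $Q_i$ satisfies the hypotheses of Lemma B.1. The map $\Lambda_p$ is nondecreasing in each argument and commutes with translations. Hence $R=\Lambda_p(Q_1,\dots,Q_m)$ satisfies $R\ge\min_iQ_i$ and, for $s<t$,
$$0\le R(t)-R(s)\le\max_i\,(Q_i(t)-Q_i(s))\le Q(t)-Q(s).$$
So Lemma B.1 applies to $R$ as well.

All the resulting compact spaces are generated on the same probability space $\Omega$, which provides couplings between them. For any two of the functions, say $R_1$ and $R_2$, the cost of this coupling is
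$$\iint|R_1(w)-R_2(w)|^p\,dx\,dy=\int_0^1|R_1(t)-R_2(t)|^p\,dt,$$
by Proposition A.1(a). Together with the second lower bound this proves (a), and together with (3.1) it proves (b). ∎

## C Geodesic Realizations

In Theorem 2.2, (c) implies (b), and (b) implies (a) by (B.1). We prove that (a) implies (c). The case $\theta=\delta_0$ is trivial and is excluded. Since the support has no gaps, $Q$ is continuous on $[0,1)$, and also on $[0,1]$ if the support is bounded.

### C.1 Finite Models

Call a metric space *$\delta$-hyperconvex* if, for any finitely many points $x_i$ and radii $r_i\ge0$ with $r_i+r_j\ge d(x_i,x_j)$, some point $z$ satisfies $d(z,x_i)\le r_i+\delta$ for all $i$.

We use the injective hull (Isbell 1964; Dress 1984; Lang 2013). Every finite metric space $W$ is isometrically contained in a compact $0$-hyperconvex space $(E(W),d_E)$ of the same diameter. For each $e\in E(W)$ and $x\in W$ there is $y\in W$ with
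$$d_E(e,x)+d_E(e,y)=d_E(x,y).$$
The following consequence is standard: if $W$ is $\delta$-hyperconvex, then every $e\in E(W)$ is within $\delta$ of $W$. To see this, apply the definition to the radii $d_E(e,y)$, $y\in W$, and then use the displayed identity at the resulting point.

Let $(V,d)$ be a finite metric space with weights $m_x>0$ of total mass $M\le1$ and with a distinguished point $o$. Put $\tau=\sum_xm_x^2$. Let $Q_V$ be the left-continuous nondecreasing rearrangement of $d$ with respect to $m\otimes m$, defined on $(0,M^2]$. It vanishes on $(0,\tau]$. The *slack* of $V$ is the minimum of $d(x,y)+d(y,z)-d(x,z)$ over distinct $x,y,z$.

For $0<\eta\le\ell/100$, call $V$ an *$(\ell,\eta)$-model* if:

- (M1) $\ell\le Q(m_o^2)\le Q(\tau)\le\ell+\eta$;
- (M2) $|Q_V-Q|\le\eta$ on $(\tau,M^2]$;
- (M3) the slack is at least $8\eta$;
- (M4) $V$ is $2\ell$-hyperconvex.

**Lemma C.1.** Let $V$ be an $(\ell,\eta)$-model of mass $M$. Let $M'\in[M,1]$ satisfy $D:=Q(M'^2)<\infty$, and put $\ell'=3\ell/4$. For some $\eta'$ there is an $(\ell',\eta')$-model $(V',d')$ of mass $M'$, together with a subset $V''\subseteq V'$ and a map $\pi:V''\to V$, such that

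- the weight of $\pi^{-1}(x)$ is $m_x$ for every $x\in V$;
- $|d'(x,y)-d(\pi x,\pi y)|\le13\ell$ for all $x,y\in V''$.

*Proof.* Put $\eta'=\min(\eta/4,\ \ell'^2/(8D))$, and let $\omega$ be the modulus of continuity of $Q$ on $[0,M'^2]$. By (M1) there is $b\in(0,m_o)$ with $Q(b^2)=\ell'+\eta'/2$. Let $N$ be so large that $\omega(2/N)\le\eta'/8$.

**Step 1: splitting and sorting.** Replace $o$ by a child $o'$ of weight $b$ and $N$ further children of weight $(m_o-b)/N$. Replace every other point $x$ by $N$ children of weight $m_x/N$. If $M'>M$, add *outer* points $e_1,\dots,e_N$ of weight $(M'-M)/N$. Call the resulting set $W$, and let $\tau_W$ be its sum of squared weights. Then $b^2\le\tau_W\le b^2+1/N$, so
$$\ell'+\eta'/2\le Q(\tau_W)\le\ell'+3\eta'/4.\tag{C.1}$$

List the unordered pairs of distinct points of $W$ as follows. First come the pairs of children, in nondecreasing order of the distance between their parents, so that siblings are at the beginning. Then come the pairs whose last outer point is $e_1$, then those whose last outer point is $e_2$, and so on.

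In this order, assign to the pairs consecutive intervals of lengths $2m_xm_y\le2/N$, filling $(\tau_W,M'^2]$. Define $d_W(x,y)$ as the value of $Q$ at the right endpoint of the interval assigned to $\{x,y\}$. Then $\ell'\le d_W\le D$ off the diagonal, and
$$Q\le Q_W\le Q+\eta'/8\quad\text{on }(\tau_W,M'^2].\tag{C.2}$$

Let $\kappa\le1/N$ be the sum of the squared outer weights. The sibling pairs fill $(\tau_W,\tau+\kappa]$, so their distances lie in $[\ell',\ell+2\eta]$. Any other pair of children has a right endpoint $s+\kappa$ with $s\in(\tau,M^2]$, where $Q_V(s)$ is the distance between the parents. By (M2), its distance differs from that of the parents by at most $2\eta$. Finally, the pairs with last outer point $e_k$ fill an interval of length at most $2/N$, so their distances differ by at most $\eta$.

Every triangle in $W$ now has slack at least $2\eta\ge8\eta'$:

- For three children of distinct parents, the slack is at least $8\eta-6\eta$.
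- For three siblings, it is at least $2\ell'-\ell-2\eta$.
- In every other triangle, consider the last outer point if there is one, and otherwise the vertex that is not one of the two siblings. The two sides at this vertex come later in the list than the third side, so they are at least as long as it. They differ by at most $4\eta$. The slack is therefore at least $\ell'-4\eta$.

In particular, $d_W$ is a metric.

**Step 2: filling in.** Let $V'\supseteq W$ be a maximal subset of $E(W)$ with mutual distances at least $\ell'$. It is finite, and every point of $E(W)$ is within $\ell'$ of it. Put $\varepsilon=\ell'/D\le1$. Keep $d'=d_W$ on $W$, and for all other pairs of distinct points set
$$d'=(1-\varepsilon)d_E+\varepsilon D.$$
Then $\ell'\le d'\le D$ off the diagonal, and $d_E\le d'\le d_E+\ell'$. It follows that $(V',d')$ satisfies (M4) with $\ell'$.

A triangle with at least two new points has slack at least $\varepsilon D$. For a new point $e$ and distinct $x,y\in W$,
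$$|d'(e,x)-d'(e,y)|\le d_W(x,y)-\varepsilon\ell',\qquad d'(e,x)+d'(e,y)\ge d_W(x,y)+\varepsilon D.$$
Since $\varepsilon D\ge\varepsilon\ell'\ge8\eta'$, condition (M3) holds with $\eta'$.

**Step 3: weights.** Each new point takes a small weight $\gamma>0$ from a donor in $W$. If $M'>M$, the donor is $e_1$. If $M'=M$, it is a nearest point of $W$. The distinguished point of $V'$ is $o'$. For small $\gamma$, condition (M1) follows from (C.1), the choice of $b$, and continuity of $Q$.

The old and new product weights have the same total mass. On every set they differ by at most some $\lambda$, which tends to $0$ with $\gamma$. Take $\gamma$ so small that $\omega(\lambda)\le\eta'/4$. Whenever the arguments lie in $(0,M'^2]$,
$$Q_W(s-\lambda)\le Q_{V'}(s)\le Q_W(s+\lambda).$$
Let $s$ exceed the sum of the squared weights of $V'$, so that $\ell'\le Q_{V'}(s)\le D$.

- The bound $Q_{V'}(s)\le Q(s)+\eta'$ follows from (C.2) if $s+\lambda\le M'^2$. Otherwise it follows from $D\le Q(s)+\omega(\lambda)$.
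- The bound $Q_{V'}(s)\ge Q(s)-\eta'$ follows from (C.2) if $s-\lambda>\tau_W$. Otherwise (C.1) gives $Q(s)\le\ell'+\eta'$.

This proves (M2).

**Step 4: the map $\pi$.** The parent map changes distances between children by at most $2\ell$. If $M'>M$, let $V''$ be the set of children and let $\pi$ be the parent map.

Now let $M'=M$. We claim that $W$ is $5\ell$-hyperconvex. Given admissible points $x_i\in W$ and radii $r_i$, the parents of the $x_i$ with radii $r_i+\eta$ are admissible in $V$. By (M4), some point of $V$ is within $r_i+\eta+2\ell$ of each of these parents. Any child of that point is within $r_i+5\ell$ of each $x_i$, which proves the claim.

Hence each new point is within $d_E$-distance $5\ell$ of its donor. Let $V''=V'$, and let $\pi$ send each point of $W$ to its parent and each new point to the parent of its donor. The fibres have the required weights, and distances change by at most $\ell'+10\ell+2\ell\le13\ell$. ∎

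### C.2 Proof of Theorem 2.2

If $\operatorname{supp}\theta$ is bounded, put $M_n=1$ for all $n$. Otherwise choose a strictly increasing sequence $M_n\uparrow1$ with $Q(M_0^2)>0$. A single point of weight $M_0$ is an $(\ell_0,\ell_0/100)$-model for $\ell_0=Q(M_0^2)$. Lemma C.1 yields $(\ell_n,\eta_n)$-models $(V_n,d_n)$ of mass $M_n$, with $\ell_n=(3/4)^n\ell_0$ and connecting maps $\pi_n$.

Choose step functions $\xi_n:[0,M_n)\to V_n$ that carry Lebesgue measure to the weights and satisfy $\pi_n\circ\xi_{n+1}=\xi_n$ on $[0,M_n)$. The limit
$$d(x,y)=\lim_{n\to\infty}d_n(\xi_n(x),\xi_n(y))$$
is a measurable pseudometric on $[0,1)$. On $[0,M_n)^2$ it satisfies
$$|d(x,y)-d_n(\xi_n(x),\xi_n(y))|\le13\sum_{k\ge n}\ell_k=52\ell_n.\tag{C.3}$$

Each fibre of $\xi_n$ has positive measure and diameter at most $52\ell_n$. Hence the completion $\mathcal X$ of the metric quotient is separable, and the image measure has full support in it. If $M_n=1$ for all $n$, then $\mathcal X$ is compact. By (M1) and (M2),
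$$|Q_{V_n}-Q|\le\ell_n+\eta_n\quad\text{on }(0,M_n^2],$$
so the distance law of $\mathcal X$ is $\theta$.

By (M4) and (C.3), $\mathcal X$ is $\delta$-hyperconvex for every $\delta>0$. Let $x,y\in\mathcal X$ and $r=d(x,y)/2$. Choose $z_1$ within $r+1/2$ of both $x$ and $y$. Given $z_k$ within $r+2^{-k}$ of both, apply $2^{-k-1}$-hyperconvexity to the points $x,y,z_k$ with radii $r,r,2^{-k}$. This gives a point $z_{k+1}$ within $r+2^{-k-1}$ of $x$ and $y$, with $d(z_k,z_{k+1})\le2^{1-k}$.

The sequence $(z_k)$ is Cauchy, and its limit is a midpoint of $x$ and $y$. A complete metric space in which every pair of points has a midpoint is geodesic (Burago, Burago and Ivanov 2001, Theorem 2.4.16). ∎
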